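\documentclass{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{The Genus of One Degree of Freedom Planar Linkages \\ via Critical Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Schicho, Tewari and Warren showed that each component of the configuration curve of a generic planar linkage with one degree of freedom has the same genus as its tropicalization. Their proof rests on the theory of Berkovich skeleta and Mumford curves. We give a direct proof with a single differential form, the logarithmic derivative of the product of the edge coordinates. By Hensel's lemma, it has one zero for each vertex of the tropical curve and one pole for each ray, and this determines the genus.
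\end{abstract}

\section*{Introduction}

Take a graph $G$, prescribe a squared length for each of its edges, and pin one edge in the plane. The complex placements of the vertices which have these lengths form an algebraic variety. If $G$ is minimally rigid and the lengths are generic, then this variety is finite, and its points can be counted tropically \cite{capco}. If $G$ is a minimally rigid graph with one edge deleted, called a \emph{1-dof graph}, then the variety is a curve. Its irreducible components are described in \cite{lubbes}.

Schicho, Tewari and Warren \cite{stw} proved that the genus of such a component is the first Betti number of its tropicalization, which is an explicit graph. This theorem is the basis of their algorithm for the genus, and their later proof that the genus is odd or zero \cite{odd} uses the same method. They first show that two Bergman fans meet transversally and apply a lifting theorem for transversal intersections. A local reflection then shows that the tropical curve is smooth. The comparison of the genera is taken from Jell \cite{jell}, whose theorems concern Berkovich skeleta, fully faithful tropicalizations and Mumford curves.

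In this note we replace these steps by a count. In suitable coordinates $s_1,\dots,s_n$, one for each unpinned edge, consider the form
\[ \omega=\frac{ds_1}{s_1}+\dots+\frac{ds_n}{s_n}, \]
whose zeros are the critical points of $s_1\cdots s_n$. Above any point of the tropical curve, the leading terms of the equations can be solved by hand, and they define a line with two or three points removed. On this line $\omega$ has no zero in the first case and one zero in the second. So $\omega$ has one zero for each vertex, and it turns out to have one pole for each ray. Hence
\[ 2g-2=\#\text{vertices}-\#\text{rays}, \]
and for a connected trivalent graph with first Betti number $b_1$ the right hand side is $2b_1-2$.

The tools are Hensel's lemma, the continuity of roots, and the structure theorem of tropical geometry. The last is the deepest of the three. It is also part of the background of \cite{stw}, it says nothing about the genus, and we use it once, in Lemma~\ref{lem:smooth}. The argument needs only an explicit genericity condition, which is weaker than the one in \cite{stw}.

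Several ingredients come from earlier work. The coordinates and the tropical equations are those of \cite{capco,stw}. The forest in Lemma~\ref{lem:forest} is the intersection graph used by Ardila-Mantilla, Eur and Penaguiao \cite{aep}, and for realisation numbers by Clarke et al.\ \cite{clarke}. Balancing is used to separate components in \cite{odd}. That the critical points of a general monomial compute the Euler characteristic of a smooth very affine variety is a theorem of Huh \cite{huh}, and such points are counted by tropical degeneration in \cite{likelihood}; for curves we only need the degree of a canonical divisor. The genus of a tropical complete intersection is found by counting vertices and rays in \cite{steffens,vigeland}.

\section{The Statement of the Theorem, \\ and Three Standard Facts}

\subsection{The Statement of the Theorem}

Let $G=(V,E)$ be a 1-dof graph with at least one edge, and put $m=|V|-1$. Then $G$ is connected, its spanning trees have $m$ edges, and $|E|=2m-2$. We orient the edges, label them $0,1,\dots,n$, and pin edge $0$ from $(0,0)$ to $(1,0)$. An edge $e$ with displacement vector $(\xi,\eta)$ gets the coordinates $s_e=\xi+i\eta$ and $r_e=\xi-i\eta$, so that its squared length is $s_er_e$.

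Let $K$ be an algebraically closed field with a nontrivial real valuation $\val$, value group $\Gamma$, valuation ring $R$, and residue field $\kappa$ of characteristic zero. The examples to keep in mind are the complex Puiseux series, and the complex Hahn series, for which $\Gamma=\R$. Let $L\subseteq K^E$ be the space of vectors whose signed sum around each cycle of $G$ is zero. For squared lengths $\lambda_0=1$ and $\lambda_1,\dots,\lambda_n\in K^*$, the configuration space is
\[ \cC=\{(s,r)\in L\times L \ : \ s_0=1,\ \ s_er_e=\lambda_e \text{ for all } e\in E\}. \]
Since $s$ determines $r$, we view $\cC$ as a closed subscheme of the torus with coordinates $s_1,\dots,s_n$. Its tropicalization $\Trop(\cC)\subseteq\R^n$ is the closure of the set of vectors $\val(s)$ of its points. Put $w=\val(\lambda)$, and let $T\subseteq\R^n$ be the set of all $u$ which satisfy, with $u_0=0$, the condition
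\[ \min_{e\in Z}u_e \ \text{ and } \ \min_{e\in Z}(w_e-u_e) \ \text{ are both attained at least twice, for each cycle $Z$ of $G$.} \]

We say that $w$ has \emph{distinct subset sums} if there is no nontrivial relation $\sum_{e=1}^n\varepsilon_ew_e=0$ with $\varepsilon_e\in\{0,1,-1\}$. This holds if $w_1,\dots,w_n$ are linearly independent over $\mathbb Q$, which is the hypothesis of \cite{stw}. It also holds for $w_e=2^{e-1}$. A tropical curve is \emph{smooth} if its weights are one and it is locally isomorphic, by integral affine maps, to a tropical line. The \emph{genus} of a connected tropical curve is its first Betti number, and the genus of an irreducible algebraic curve is that of its smooth projective model.

\begin{theorem}[cf.\ \cite{stw}]\label{thm:main}
Suppose that $w$ has distinct subset sums. Then the following hold.
\begin{enumerate}
\item[(i)] $\cC$ is a smooth curve, $\Trop(\cC)=T$, and $T$ is smooth.
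\item[(ii)] The map $\cC'\mapsto\Trop(\cC')$ is a bijection from the irreducible components of $\cC$ to the connected components of $T$.
\item[(iii)] Each irreducible component $\cC'$ has the same genus as $\Trop(\cC')$.
\end{enumerate}
\end{theorem}

This covers the generic complex configuration curve. Indeed, take $\lambda_e=\gamma_et^{w_e}$ in the field of Hahn series, with $\gamma_1,\dots,\gamma_n\in\mathbb C$ algebraically independent over $\mathbb Q$. Then $\cC$ and the generic complex curve both arise by field extension from the generic fiber of the edge length map over $\mathbb Q(\lambda_1,\dots,\lambda_n)$. That fiber is irreducible over this field, so its geometric components are conjugate and have the same genus. By Theorem~\ref{thm:main}, this genus can be read off from any connected component of $T$.

\subsection{Three Standard Facts}

\paragraph{Hensel's lemma.} Consider a system of polynomial equations over $R$ with as many equations as unknowns. Each solution of the reduced system over $\kappa$ with nonzero Jacobian determinant lifts to exactly one solution over $R$. See \cite[Theorem~I.4.2]{milne}; the ring $R$ is henselian because $K$ is algebraically closed.

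\paragraph{Continuity of roots.} Let $\varphi$ be a nonconstant rational function on an irreducible smooth projective curve over $K$. Choose disjoint neighbourhoods of the zeros of $\varphi$ in the valuation topology. If $c\in K^*$ has large enough valuation, then $\varphi^{-1}(c)$ consists of exactly $\ord_P\varphi$ distinct points in the neighbourhood of each zero $P$. This is the continuity of the roots of a polynomial \cite{roots}, applied to the norms $\prod_{\varphi(Q)=c}(X-\psi(Q))$ of functions $\psi$ which are regular at the zeros of $\varphi$. The points are distinct because $\varphi$ has only finitely many critical values.

\paragraph{The structure theorem.} The tropicalization of an irreducible curve in $(K^*)^n$ is a connected polyhedral complex of pure dimension one, which is balanced with positive weights \cite[Theorem~3.3.5]{ms}.

\section{The Curve Above a Tropical Point}

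From now on $w$ has distinct subset sums. In this section we fix a point $p\in T$ and put $q=w-p$.

\subsection{Two Spanning Trees}

Let $B$ be a spanning tree of $G$ with the largest total $p$-weight. For $f\in E$, let $B(f)$ be the path in $B$ joining the endpoints of $f$. By maximality, $p_e\geq p_f$ for all $e\in B(f)$. Equality holds for some $e$: this is trivial if $f\in B$, and otherwise it is the condition on the cycle $B(f)\cup\{f\}$. Hence every value of $p$ is taken on $B$. Define $B'$ and $B'(f)$ in the same way from $q$.

\begin{lemma}\label{lem:forest}
Let $\Lambda$ be the bipartite multigraph which has the values of $p$ as nodes on one side, the values of $q$ as nodes on the other side, and an arc from $p_f$ to $q_f$ for each $f\in E$. Then $\Lambda$ is a forest.
\end{lemma}

\begin{proof}
Since $w_f=p_f+q_f$, the alternating sum of the $w_f$ around a cycle of $\Lambda$ is zero. The cycle has an arc other than $0$, so this is a forbidden relation.
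\end{proof}

A forest with $2m-2$ arcs has at least $2m-1$ nodes, and each side of $\Lambda$ has at most $m$ nodes. So one side has $m$ nodes and the other has at least $m-1$. Interchanging $s$ and $r$ replaces $u$ by $w-u$ and $\omega$ by $-\omega$, and does not affect Lemmas~\ref{lem:lift} and~\ref{lem:smooth} below. We may therefore assume that \emph{$q$ is injective on $B'$, and $p$ is injective on $B$ except possibly for one tie $p_a=p_b$.}

Let $\beta'(f)$ be the unique edge of $B'(f)$ on which $q$ has the value $q_f$. Define $\beta(f)\in B(f)$ in the same way from $p$, unless there are two such edges, which must be $a$ and $b$. In that case put $\beta(f)=*$, a new symbol. All paths in $B$ through both $a$ and $b$ traverse them with the same relative orientation, and we put $s_*=s_a\pm s_b$ with the corresponding sign. The space $L\times L$ is then freely parametrised by the $s_e$ with $e\in B$ and the $r_e$ with $e\in B'$, through
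\begin{equation}\label{eq:paths}
s_f=\pm s_{\beta(f)}+\sum_{e\in B(f),\ p_e>p_f}\pm s_e, \qquad\quad
r_f=\pm r_{\beta'(f)}+\sum_{e\in B'(f),\ q_e>q_f}\pm r_e .
\end{equation}

Let $H$ be the bipartite multigraph on $\beta(E)\sqcup B'$ with an arc from $\beta(f)$ to $\beta'(f)$ for each $f\in E$. It has no isolated nodes. If there is no tie then $H=\Lambda$. Otherwise $\Lambda$ is obtained from $H$ by identifying $a$, $b$ and, if it occurs, $*$. By Lemma~\ref{lem:forest}, $H$ is a forest in which the identified nodes lie in different trees. Counting nodes and arcs, the number of trees is
\[ k=2 \ \text{ if $*$ does not occur,} \qquad k=3 \ \text{ if it does.} \]
In the second case the three trees contain $a$, $b$ and $*$, one each. The arcs of the trees give a partition of $E$ into nonempty sets $E_1,\dots,E_k$, which we number so that $0\in E_1$.

\subsection{Lifting}

\begin{lemma}\label{lem:lift}
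Suppose that $p\in T\cap\Gamma^n$, and let $\cC_p$ be the set of points of $\cC$ with $\val(s)=p$.
\begin{enumerate}
\item[(a)] The set $\cC_p$ is not empty, and $\cC$ is smooth of dimension one at each of its points. The initial degeneration of $\cC$ at $p$ is reduced and irreducible.
\item[(b)] If $k=2$ and $e\in E_2$, then $s_e$ maps $\cC_p$ bijectively onto $\{c\in K:\val(c)=p_e\}$.
\item[(c)] If $k=2$, then $\omega$ has no zero in $\cC_p$. If $k=3$, then it has exactly one, and this zero is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\gamma\in\Gamma$ choose $\pi_\gamma\in K$ of valuation $\gamma$, with $\pi_0=1$. Put $x_f=s_f/\pi_{p_f}$, $y_f=r_f/\pi_{q_f}$ and $x_*=x_a\pm x_b$. Our $2m$ unknowns are the $x_e$ with $e\in B$ and the $y_e$ with $e\in B'$. By \eqref{eq:paths}, $x_f$ and $y_f$ are linear forms over $R$ in these unknowns, and they reduce to $\pm x_{\beta(f)}$ and $\pm y_{\beta'(f)}$. The scheme $\cC$ is given by the $2m-1$ equations
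\begin{equation}\label{eq:system}
x_0=1,\qquad x_fy_f=\mu_f \quad (f\in E),
\end{equation}
where $\mu_f=\lambda_f/(\pi_{p_f}\pi_{q_f})$ is a unit of $R$. At a solution in $R^{2m}$ all $x_f$ and $y_f$ are units, so these solutions are exactly the points of $\cC_p$.

Let $D$ be the scheme over $\kappa$ defined by the reduction of \eqref{eq:system}. The reduced equation for $f$ says that the variables at the two ends of the arc $f$ of $H$ have a prescribed nonzero product. As $H$ is a forest, we may choose a nonzero value at one node of each tree, and this determines all the others. Thus, for $f\in E_i$, the function $x_f$ is a nonzero constant times a parameter $z_i\neq0$. It remains to impose $x_0=1$, which fixes $z_1$, and for $k=3$ the relation $x_*=x_a\pm x_b$, which is linear in $z_1,z_2,z_3$ with three nonzero coefficients. After rescaling the parameters we obtain
\[ (z_1,z_2)=(1,z),\ \ z\neq0, \qquad\text{or}\qquad (z_1,z_2,z_3)=(1,z,1-z),\ \ z\neq0,1. \]
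These eliminations are valid over any $\kappa$-algebra, so $D$ is isomorphic as a scheme to this punctured $z$-line. In particular, the Jacobian matrix of \eqref{eq:system} has rank $2m-1$ at all points of $D$, and hence at all points of $\cC_p$. This gives the smoothness in (a).

For $e\in E_2$, the function $x_e$ is a coordinate on $D$. Add to \eqref{eq:system} an equation $x_e=c$, where the residue of $c\in R$ is a value of this coordinate. The reduced system has a single solution, with nonzero Jacobian determinant, and by Hensel's lemma it lifts uniquely. This proves (b). It also shows that every point of $D$ is the reduction of a point of $\cC_p$. The initial degeneration is a closed subscheme of $D$ containing all such reductions, so it equals $D$. This completes (a).

On $\cC$ we have $\omega=\sum_{e\geq1}\mu_e^{-1}y_e\,dx_e$, and the right hand side is a polynomial form over $R$. Append its row of coefficients to the Jacobian matrix of \eqref{eq:system}, and let $J$ be the determinant. Both along $\cC_p$ and along $D$, the form is $J$ times a nowhere vanishing form, since the other rows are independent. So its zeros are the solutions of \eqref{eq:system} together with $J=0$, and a zero is simple exactly when this square system has nonzero Jacobian determinant there. On $D$ the form is $\sum_{e\geq 1} dx_e/x_e$, which equals
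\[ |E_2|\,\frac{dz}{z}\quad\text{if } k=2, \qquad\qquad |E_2|\,\frac{dz}{z}-|E_3|\,\frac{dz}{1-z}\quad\text{if } k=3. \]
The first has no zero. The second has only the simple zero $z=|E_2|/(|E_2|+|E_3|)$. Now (c) follows from Hensel's lemma.
\end{proof}

\begin{corollary}\label{cor:trop}
$\cC$ is a smooth curve, and $\Trop(\cC)=T$.
\end{corollary}

\begin{proof}
In a vanishing sum the least valuation occurs at least twice, so $\val(s)\in T\cap\Gamma^n$ for every point of $\cC$. The set $T$ is a finite union of polyhedra given by inequalities with integer coefficients and constants in $\Gamma$, so $T\cap\Gamma^n$ is dense in $T$. Both claims now follow from Lemma~\ref{lem:lift}(a).
\end{proof}

\subsection{The Shape of the Tropical Curve}

We write $\one_F$ for the indicator vector of a set $F\subseteq E\setminus\{0\}$.

\begin{lemma}\label{lem:smooth}
If $k=2$, then near $p$ the set $T$ is a line with direction $\one_{E_2}$. If $k=3$, then near $p$ it consists of three half-lines with directions $\one_{E_2}$, $\one_{E_3}$, $-\one_{E_2}-\one_{E_3}$, or with the three opposite directions. Moreover, the tropicalization of each irreducible component of $\cC$ is a connected component of $T$.
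\end{lemma}

\begin{proof}
Take a point of $\cC$ for which $u=\val(s)$ is close to $p$. The terms under the summation signs in \eqref{eq:paths} have larger valuation than the left hand sides. Therefore
\[ u_f=\val(s_{\beta(f)}) \qquad\text{and}\qquad w_f-u_f=\val(r_{\beta'(f)}). \]
So $u_f-p_f$ is the same for any two arcs of $H$ with a common node, and it has a constant value $\delta_i$ on each $E_i$, with $\delta_1=0$. If $k=3$, then $s_*=s_a\pm s_b$ shows that $\min(\delta_1,\delta_2,\delta_3)$ is attained at least twice. By Corollary~\ref{cor:trop}, it follows that near $p$ the set $T$ is contained in the line or tripod $S$ of the statement. (The opposite directions arise when $s$ and $r$ have been interchanged.)

Let $\cC'$ be any irreducible component with $p\in\Trop(\cC')$; at least one exists. By the structure theorem, the directions in which $\Trop(\cC')$ leaves $p$ form a nonempty set which is balanced with positive weights. No proper nonempty subset of the directions of $S$ has this property. Hence $\Trop(\cC')$, $T$ and $S$ agree near $p$. As $p$ was arbitrary, the tropicalization of every irreducible component is open in $T$. It is also closed, and it is connected by the structure theorem.
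\end{proof}

Thus the vertices of $T$ are the points with $k=3$. They are trivalent and lie in $\Gamma^n$, and near each of them $T$ is an integral affine copy of the standard tropical line in $\R^2$, with coordinates $\delta_2,\delta_3$. All weights are one by Lemma~\ref{lem:lift}(a). This proves Theorem~\ref{thm:main}(i). Note also that every primitive edge direction has all its entries in $\{0,1\}$, or all in $\{0,-1\}$.

\section{The Genus}

\subsection{Punctures and Rays}

Let $\overline{\cC}$ be the disjoint union of the smooth projective models of the components of $\cC$. We call the points of $\overline{\cC}\setminus\cC$ \emph{punctures}. If a component of $T$ has no vertex, then it is a line, and we count it as two rays.

\begin{lemma}\label{lem:rays}
There is a bijection between the punctures of $\cC$ and the rays of $T$ with the following properties. The ray of a puncture $P$ has primitive direction $(\ord_Ps_1,\dots,\ord_Ps_n)$, and points of $\cC$ tend to $P$ exactly when their vectors $\val(s)$ tend to infinity along this ray.
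\end{lemma}

\begin{proof}
Let $P$ be a puncture with local parameter $\tau$, and put $v=(\ord_Ps_e)_e$. We have $v\neq0$, because $\cC$ is closed in the torus. Each $s_e/\tau^{v_e}$ is regular and nonzero at $P$, so its valuation is constant near $P$. Hence there is a vector $u_P$ such that
\begin{equation}\label{eq:end}
\val(s)=u_P+\val(\tau)\,v \qquad\text{at all points of $\cC$ near $P$.}
\end{equation}

Fix an edge $e$ and a sign $\varepsilon=\pm1$, and put $\varphi=s_e^{\varepsilon}$. Let $c\in K^*$ have large valuation; in particular, components on which $\varphi$ is constant do not meet $\varphi^{-1}(c)$. We describe this fiber in two ways.

First, the hyperplane $\varepsilon u_e=\val(c)$ meets $T$ in one point of each ray whose primitive direction $d$ has $\varepsilon d_e=1$, and nowhere else. These points lie in $\Gamma^n$, and at each of them $k=2$ and $e\in E_2$. By Lemma~\ref{lem:lift}(b), the fiber has exactly one point above each of them. So different points of the fiber have different vectors $\val(s)$.

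Second, by the continuity of roots, the fiber consists of $\varepsilon v_e$ points near each zero $P$ of $\varphi$. The points near $P$ have the same value of $\val(s_e)$, and so by \eqref{eq:end} they have the same vector $\val(s)$. Therefore $\varepsilon v_e=1$.

Comparing the two descriptions as $\val(c)\to\infty$, we obtain a bijection between the zeros of $\varphi$ and the rays with $\varepsilon d_e=1$. It sends $P$ to the ray which contains the far part of the half-line \eqref{eq:end}, and $d=v$ because $d_e=v_e$. Points of $\cC$ far out above this ray have $\val(\varphi)$ large, so they are the ones near $P$. The ray assigned to $P$ does not depend on $\varphi$. Since every puncture and every ray occurs for some $\varphi$, and the direction tells us for which $\varphi$, these bijections combine into one.
\end{proof}

\subsection{Counting Zeros and Poles}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
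Let $\cC'$ be an irreducible component of $\cC$. By Lemma~\ref{lem:smooth}, $T'=\Trop(\cC')$ is a connected component of $T$. Being affine, $\cC'$ has a puncture $P$, and the ray of $P$ lies in $T'$. Any component with tropicalization $T'$ has points arbitrarily far out above this ray. These tend to $P$ by Lemma~\ref{lem:rays}, so that component is $\cC'$. Together with Corollary~\ref{cor:trop}, this proves (ii). It follows that the points and punctures of $\cC'$ are exactly those which lie above $T'$.

Let $g$ be the genus of $\cC'$, and suppose that $T'$ has $N_0$ vertices, $N_1$ bounded edges and $N_\infty$ rays. The form $\omega$ is regular on $\cC'$, and by Lemma~\ref{lem:lift}(c) it has $N_0$ zeros there, all simple. By Lemma~\ref{lem:rays} there are $N_\infty$ punctures. At the puncture of a ray with primitive direction $d$, the form has a simple pole, since its residue $d_1+\dots+d_n$ is not zero. A canonical divisor has degree $2g-2$, so
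\[ 2g-2=N_0-N_\infty. \]
If $N_0=0$, then $T'$ is a line and $g=0$. Otherwise trivalence gives $3N_0=2N_1+N_\infty$, and so
\[ g=N_1-N_0+1, \]
which is the first Betti number of $T'$.
\end{proof}

\section{An Example}

Let $G$ be the four-cycle, oriented cyclically, and take $w=(1,2,4)$. The vertices of $T$ are the six corners of the box $[0,1]\times[0,2]\times[0,4]$ other than $(0,0,0)$ and $(1,2,4)$. They are joined in a hexagon by edges of the box, and one ray leaves each of them.

At the vertex $p=(0,0,4)$ we have $q=(1,2,0)$, and we can take $B=B'=\{1,2,3\}$. The tie is $p_1=p_2$, and $\beta(0)=*$, $\beta'(0)=3$. This gives $E_1=\{0,3\}$, $E_2=\{1\}$ and $E_3=\{2\}$. The curve $D$ is the line $1+x_1+x_2=0$ in the torus, with $x_3$ constant, and the only critical point of $x_1x_2$ on it is $x_1=x_2=-1/2$. In total $\omega$ has six zeros and six poles, and we recover the classical fact that the four-bar linkage has genus one.

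\end{document}
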